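# Zero divisors among Toeplitz operators on the Fock space of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nonzero Schwartz functions $f,g$ on $\mathbb C$ whose Toeplitz operators on the Fock space $F^2(\mathbb C)$ satisfy $T_fT_g=0$. This settles the zero-product problem for bounded symbols on the Fock space in its last open case, that of two factors in one variable. The symbols can decay faster than any prescribed Gaussian, and the symbols $g$ that occur are dense in the Schwartz space.

## 1. Introduction

Let $F^2(\mathbb C)$ be the space of entire functions that are square integrable for $\pi^{-1}e^{-|z|^2}dA(z)$. The Toeplitz operator with symbol $f\in L^\infty(\mathbb C)$ is
$$(T_fh)(\zeta)=\frac1\pi\int_{\mathbb C} f(z)h(z)e^{\zeta\bar z-|z|^2}\,dA(z).$$
It vanishes only if $f=0$. The *zero-product problem* asks whether $T_fT_g=0$ forces $f=0$ or $g=0$.

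On the Hardy space the answer is yes, by Brown and Halmos [BH], and Aleman and Vukotić [AV] extended this to any number of factors. On the Fock space the following was known.

* Bauer and Le [BL] proved that the answer is yes if one symbol is radial. They found three nonzero bounded radial symbols with zero product, and posed the two-factor problem as their Question A.
* The answer is yes for harmonic symbols of exponential type, by Liu, Qin and Huang [LQH], after a partial result of Bauer, Choe and Koo [BCK].
* Borichev and Rozenblum [BR] proved that a nonzero bounded symbol never gives an operator of finite rank.
* Qin [Q1] found counterexamples with Schwartz symbols on $\mathbb C^n$ for $n\ge2$. For $n=1$, the same paper gives counterexamples with an unbounded symbol, of growth $e^{c|z|^2}$ with $c>1/2$.
* For bounded symbols on $\mathbb C$, Qin [Q2, Corollary 1.6] proved that the answer is yes if the supports of $\hat f$ and $\hat g$ satisfy a common strict cone condition.

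The case of two bounded symbols on $\mathbb C$ is left open in [Q1] and is Question 5.1 of [Q2]. We answer it. Let $\mathcal G_R$ be the space of smooth functions on $\mathbb C$ that are $O(e^{-R|z|^2})$ together with each of their derivatives.

**Theorem 1.** *For every $R>0$ there are nonzero $f,g\in\mathcal G_R$ with $T_fT_g=0$ on $F^2(\mathbb C)$. Moreover, the set*
$$\{g\in\mathcal G_R:\ T_fT_g=0\text{ for some nonzero }f\in\mathcal G_R\}$$
*is dense in the Schwartz space $\mathcal S(\mathbb C)$.*

So the cone hypothesis of [Q2] cannot be removed, and the radial theorem of [BL] fails after arbitrarily small perturbations of a Gaussian symbol. Tensor products give counterexamples in every dimension. By the Bargmann transform, the theorem also gives two nonzero time-frequency localization operators on $L^2(\mathbb R)$, with Gaussian window and Schwartz symbols, whose product is zero. Our method does not settle the corresponding problem on the Bergman space of the disc.

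**Method.** Section 2 reduces the theorem to finding a decaying holomorphic solution of a difference equation of infinite order, $\sum_kp_k(a)u(a+n_k,b)=0$. Each pair of consecutive terms is an equation that can be solved by products of the gamma function of the complex field [GGR]. We glue these solutions so that their poles cancel, much as in the treatment of Baxter's equation in [PG], and remove the errors by a $\bar\partial$-iteration.

Two features make this work. Placing the zeros of $p_k$ in four residue classes produces decay (Lemma 8). A discrete Hardy-type inequality then allows the coefficients $p_k$ to decay at an arbitrary Gaussian rate in $n_k$ without worsening the growth of $u$ (Lemma 4).

## 2. Reduction to a difference equation

Let $\Sigma=\{(a,b)\in\mathbb C^2:a-b\in\mathbb Z\}$. This is a disjoint union of complex lines, on each of which we use $b$ as coordinate. On $\Sigma$ put
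$$\nu=a+\bar b=\operatorname{Re}(a+b).$$

**Proposition 2.** *There is an absolute constant $B\ge1$ with the following property. Let $\ell>B$, let $M$ be a sufficiently large multiple of $8$, and put*
$$n_k=\operatorname{sgn}(k)\,M(2^{|k|}-1)\qquad(k\in\mathbb Z).$$
*There are entire functions $p_k$ and a holomorphic function $u\not\equiv0$ on $\Sigma$ such that:*

*(a) $|p_k(a)|\le C_\ell\exp(-\ell n_k^2+C_\ell|a|^{1/5})$ with $C_\ell$ independent of $M$, and $p_0\to1$ locally uniformly as $M\to\infty$;*

*(b) $|u(a,b)|\le C\exp(B\nu^2-c|b|^{1/10})$ for some $C,c>0$;*

*(c) $\sum_kp_k(a)\,u(a+n_k,b)=0$ on $\Sigma$.*

The essential point is that $B$ does not depend on $\ell$. To deduce the theorem we use a standard Paley–Wiener argument.

**Lemma 3.** *Let $H$ be entire on $\mathbb C^2$ with $|H(a,\zeta)|\le C\exp(\tau|a+\bar\zeta|^2-c|a|^{1/10})$, where $\tau,c>0$. Then*
$$H(a,\zeta)=\int\Phi(z)e^{az+\zeta\bar z}\,dA(z)$$
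*for a unique $\Phi$ that lies in $\mathcal G_R$ for all $R<1/(4\tau)$. If functions $H$ converge pointwise under a common bound of this form, the functions $\Phi$ converge in these spaces.*

*Proof.* Write $z=x_1+ix_2$ and $az+\zeta\bar z=\xi\cdot x$, where $\xi=(a+\zeta,\,i(a-\zeta))$. Then $|\operatorname{Re}\xi|=|a+\bar\zeta|$ and $|\xi|\le C(|a|+|\operatorname{Re}\xi|)$. Put
$$\Phi(x)=(2\pi)^{-2}\int He^{-\xi\cdot x}\,d(\operatorname{Im}\xi).$$
By Cauchy's theorem this is independent of $\operatorname{Re}\xi$. Differentiating and then choosing $\operatorname{Re}\xi=x/(2\tau)$ bounds every derivative of $\Phi$ by a polynomial times $e^{-|x|^2/(4\tau)}$. Fourier inversion and dominated convergence give the other assertions. ∎

*Proof of Theorem 1.* Put $\tau=1/(4R+8)$, $\lambda=(3B/\tau)^{1/2}$ and $\ell=\lambda^2/\tau>3B$. Apply Proposition 2 and set
$$H(a,\zeta)=\sum_{b\in a+\mathbb Z}u(a,b)\,e^{-2B(b-\zeta)^2}.$$
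With $\nu_0=\operatorname{Re}(a+\zeta)$ we have
$$B\nu^2-2B\operatorname{Re}\big((b-\zeta)^2\big)=2B|a+\bar\zeta|^2-B(\nu-2\nu_0)^2,\qquad |b|\ge|a|-|\nu|.$$
Hence $H$ is entire, and the sum of the absolute values of its terms is at most $C\exp(3B|a+\bar\zeta|^2-c|a|^{1/10})$. For fixed $a$, the function $e^{2B\zeta^2-4Ba\zeta}H(a,\zeta)$ is a Laurent series in $e^{4B\zeta}$ with coefficients $u(a,b)e^{-2Bb^2}$. Thus $H\not\equiv0$. By (a), (c) and Fubini's theorem,
$$\sum_kp_k(a)H(a+n_k,\zeta)=0 .$$

Apply Lemma 3 to $H(a/\lambda,\zeta/\lambda)$, obtaining $\Phi\neq0$, and put $f=\pi e^{|z|^2}\Phi\in\mathcal G_R$. Define
$$\sigma(z,a)=\sum_kp_k(a/\lambda)e^{\lambda n_kz}.$$
By (a), $|\sigma(z,a)|\le C\exp(\tau|z|^2/4+C|a|^{1/5})$ uniformly in $M$, and $\sigma\to1$ locally uniformly as $M\to\infty$. The equation for $H$ becomes
$$\int\Phi(z)\,\sigma(z,a)e^{az}\,e^{\zeta\bar z}\,dA(z)=0\qquad(a,\zeta\in\mathbb C).\tag{2.1}$$

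Now let $g_0\ne0$ be a polynomial in $z,\bar z$ times $e^{-(1/\tau-1)|z|^2}$. Such functions are dense in $\mathcal S(\mathbb C)$. With $e_w(z)=e^{wz}$, a Gaussian integral gives $(T_{g_0}e_w)(z)=P(z,w)e^{\tau zw}$ for a polynomial $P$. Put
$$K(z,w)=P(\partial_a,w)\big[\sigma(z,a)e^{az}\big]\Big|_{a=\tau w}.$$
Cauchy's estimates and the identity $2\operatorname{Re}(zw)=|z+\bar w|^2-|z|^2-|w|^2$ give, uniformly in $M$,
$$|K(z,w)|\le C\exp\big(\tau|w+\bar z|^2-\tfrac\tau8(|z|^2+|w|^2)\big).$$
By Lemma 3 there is $g\in\mathcal G_R$ with $T_ge_w=K(\cdot,w)$ for all $w$. As $M\to\infty$ we have $K\to Pe^{\tau zw}$, so $g\to g_0$ in $\mathcal S(\mathbb C)$. In particular $g\neq0$ for large $M$.

Applying $P(\partial_a,w)$ to (2.1) gives $T_fT_ge_w=0$. The functions $e_w$ span a dense subspace, so $T_fT_g=0$. ∎

The rest of the paper proves Proposition 2.

## 3. Weights

Let $0<\beta\le1/4$, $\delta>0$, and let $T\ge2$ be an integer. For integers $t\le0$ put $v=1+\min(-t,T)$. Define on $\mathbb Z$
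$$q(t)=\begin{cases}v^\beta,&t\le0,\\(3/2)^t,&t\ge0,\end{cases}\qquad 
w(t)=\begin{cases}v^{1/2},&t\le0,\\4^t,&t\ge0,\end{cases}\qquad h(t)=4^{\max(t,-T)}-q(t).$$
Extend these functions linearly between integers. They are constant for $t\le-T$.

Put $X_l=M2^l$, $R_l=X_l^{10}$ and $N_k=n_{k+1}-n_k$. Thus $N_k=N_{-1-k}=X_k$ for $k\ge0$, and $|n_k|,|n_{k+1}|\le2N_k$ for all $k$. For $a\in\mathbb C$ let
$$t=\log_2(|a|^{1/10}/M)-|k|-T,$$
and define the following radial functions of $a$:
$$\alpha_k=X_{|k|}^2h(t),\qquad d_k=X_{|k|}\,q(t),\qquad x_k=\frac{\alpha_k-\alpha_{k+1}}{N_k},\qquad\Delta_k=x_k-x_{k-1},$$
$$\psi_k=\alpha_k+n_kx_k=\alpha_{k+1}+n_{k+1}x_k,$$
$$W_k=W_{-1-k}=\delta X_k^2\big(w(t)+w(t-1)\big)\quad(k\ge0),$$
$$V_k=\psi_k-W_k,\qquad s_k=\frac{V_{k-1}-V_k}{\Delta_k}.$$
The affine functions $\Lambda_k(\nu)=V_k+\nu x_k$ satisfy
$$\Lambda_k(\nu)-\Lambda_{k-1}(\nu)=\Delta_k(\nu-s_k).\tag{3.1}$$

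Apart from $s_k$, each of these radial functions $F$ is piecewise linear in $\log|a|$. More precisely,
$$F(a)=F(0)+\sum_{l\ge0}\frac{D_lF}{10\log2}\log^+\frac{|a|}{R_l},\qquad D_lF=F(R_{l+1})-2F(R_l)+F(R_{l-1}).\tag{3.2}$$
Put $\rho_{k,l}=D_l\alpha_k$.

**Lemma 4.** *There are absolute constants $\beta,\delta,A_0>0$ such that the following hold for all $T$ and $M$.*

*(i) $|x_k|\asymp\Delta_k\asymp d_k\asymp d_{k+1}$ with absolute constants. Also $N_k\le d_k$ and $W_k\ge A_0d_k^2$.*

*(ii) $\rho_{k,l}=0$ for $l<|k|$, $\;0\le\rho_{k,l}\le CX_l^2$, and $|s_k|\le C_TN_k$.*

*(iii) With $s_k$ and $s_{k+1}$ evaluated at $R_l$,*
$$D_lV_k\ \ge\ \frac{s_{k+1}\rho_{k+1,l}-s_k\rho_{k,l}}{N_k}+\frac78(\rho_{k,l}+\rho_{k+1,l}).$$

*Proof.* We have $x_{-1-k}=-x_k$, $V_{-1-k}=V_k$ and $s_{-k}=-s_k$, so we may assume $k\ge0$. In this proof $C$ and $c$ are absolute and independent of $\beta$.

(i) At integers $q\ge1$. The ratio $q(t)/q(t-1)$ lies in $[1/2,1]$ for $t\le0$ and equals $3/2$ for $t\ge1$. The function $\xi(t)=h(t)-4h(t-1)$ equals $4q(t-1)-q(t)$ plus a number in $[-3/16,0]$. We have
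$$x_k=X_k\xi(t),\qquad \Delta_0=2x_0,\qquad\Delta_k=X_{k-1}\big(2\xi(t)-\xi(t+1)\big)\quad(k\ge1).$$
Since $8q(t-1)-6q(t)+q(t+1)\ge\frac54q(t-1)$, both $\xi(t)$ and $2\xi(t)-\xi(t+1)$ are comparable with $q(t)$. Finally $w\ge q^2$, which gives the bound for $W_k$ with $A_0=c\delta$.

(ii) Let $D$ denote the second difference on $\mathbb Z$, and put $r=Dh$. Then $\rho_{k,l}=X_k^2\,r(l-k-T)$. Direct calculation gives $r\le C(1+4^t)$ and
$$r=0\ \ (t<-T),\qquad 0<-Dq\le r\le-Dq+3\cdot4^t\ \ (-T\le t<0),\qquad r\ge4^t\ \ (t\ge0).$$
This proves the assertions on $\rho_{k,l}$.

Put $\tilde s_k=s_k+n_k=(W_k-W_{k-1})/\Delta_k$. It vanishes if $k=0$ or $t\ge1$, and otherwise it is $O(\delta X_kw(t)/q(t))$. This gives the bound for $s_k$. At integers $t$ it also gives
$$|\tilde s_k|\le C\delta X_k\,\varpi(t),\qquad\text{where }\varpi=w/q\text{ for }t\le0\text{ and }\varpi=0\text{ for }t\ge1 .$$

(iii) Write $\rho=\rho_{k,l}$ and $\rho'=\rho_{k+1,l}$. Since $D_l\psi_k=(n_{k+1}\rho-n_k\rho')/N_k$,
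$$D_lV_k-\frac{s_{k+1}\rho'-s_k\rho}{N_k}=\rho+\rho'-\Big[D_lW_k+\frac{\tilde s_{k+1}\rho'-\tilde s_k\rho}{N_k}\Big].$$
For an absolute $C_1$, the bracket is at most $\delta X_k^2$ times the sum of the values of $Dw+C_1\varpi r$ at $t$ and $t-1$. It therefore suffices to find $\beta$ and $C_2$, independent of $T$, such that
$$Dw+C_1\varpi r\le C_2\,r\quad\text{on }\mathbb Z,\tag{3.3}$$
and then to take $\delta=1/(8C_2)$.

For $t<-T$ both sides of (3.3) vanish. For $t\ge0$ the left side is $O(4^t)$. For $-T\le t<0$ the mean value theorem gives
$$c\beta v^{-2}\le-Dq\le C\beta\,v^{\beta-1/2}\,(-Dw).$$
(At $t=-T$ the second differences reduce to first differences.) Here $\varpi=v^{1/2-\beta}$, so a small absolute $\beta$ makes $C_1\varpi\,(-Dq)\le-Dw$. What remains on the left of (3.3) is at most $3C_1v^{1/2}4^t\le Cv^{-2}\le C\beta^{-1}r$. ∎

**Conventions.** Fix $\beta$ and $\delta$ as in Lemma 4. Given $\ell$, fix $T$ with $T^\beta\ge2\ell$. From now on $C,c>0$ may depend on $T$. We shall choose a small $\varepsilon>0$ depending only on $T$, and finally take $M$ large. The constants $C,c$ depend on neither $\varepsilon$ nor $M$. The symbol $o(\cdot)$ refers to $M\to\infty$, uniformly in all indices and points.

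Put
$$Y_k(a)=\max(X_{|k|},|a|^{1/10}),\qquad m_k(a)=N_kd_k(a).$$
The definitions give
$$cY_k^{1/2}\le d_k\le CY_k,\qquad|\alpha_k|+|\psi_k|+W_k\le CY_k^2,\qquad m_k\ge M^2,\qquad\log^2Y_k=o(m_k).\tag{3.4}$$
The functions $\alpha_k,x_k,\psi_k,W_k,d_k$ are constant on $|a|\le R_{|k|-1}$, and their gradients are $O(Y_k^{-8})$. We call this *slow variation*. In particular they change by $O(Y_k^{-5})$ over distances $O(Y_k^3)$.

## 4. The coefficients

For each $l\ge0$, $|k|\le l$ and $j\in\{0,1,2,3\}$, take a regular polygon centred at $0$ with
$$P=\lfloor\rho_{k,l}/(40\log2)\rfloor$$
vertices, one of which has argument $\pi/(2P)$. The polygon is empty if $P=0$. We call $l$ its *level*. Give the $8l+4$ polygons of level $l$ the distinct radii $R_l+X_l^4,\dots,R_l+(8l+4)X_l^4$.

Now move every vertex by at most $X_l^3$ to a Gaussian integer $\mu$, in such a way that
$$2\operatorname{Re}\mu\equiv jX_{|k|}/4\pmod{X_{|k|}}\tag{4.1}$$
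and *no two of the resulting points, at any levels, have the same imaginary part*. This can be done inductively, because there are only $O((l+1)X_l^2)$ vertices of level at most $l$.

A point $\mu$ of level $l$ has $|\operatorname{Im}\mu|\ge cX_l^8$ and is at distance at least $X_l^4/2$ from all the other points. Let $Z_k$ be the union of the moved polygons with index $k$, and put
$$p_k(a)=e^{\alpha_k(0)}\prod_{\mu\in Z_k}(1-a/\mu).$$

**Lemma 5.** *For a moved polygon $\Pi\subset Z_k$ of level $l$, write*
$$\sum_{\mu\in\Pi}\log|1-a/\mu|=\frac{\rho_{k,l}}{40\log 2}\log^+\frac{|a|}{R_l}+E_\Pi(a).$$
*If $\operatorname{dist}(a,Z_k)\ge1/8$, then $\sum_\Pi|E_\Pi(a)|\le C\log^2(2+|a|)$, and consequently*
$$\log|p_k(a)|=\alpha_k(a)+O(\log^2(2+|a|)).\tag{4.2}$$
*The upper bound in (4.2) holds for every $a$.*

*Proof.* If $|a|\le X_l^5$, then $E_\Pi=O(P|a|/R_l)=O(X_l^{-3})$. Only $O(\log(2+|a|))$ polygons remain, so it suffices to show that $E_\Pi=O(\log|a|)$ when $|a|>X_l^5$.

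Rounding $P$ and changing the radius contribute $O(\log|a|)$. Let $\mu_0$ be the unmoved vertex nearest to $a$, and put $\zeta=a/\mu_0$. The other vertices are at distance at least $cX_l^8$ from $a$, so moving them contributes $O(1)$. The unmoved product has modulus
$$|1-\zeta^P|\asymp\max(1,|\zeta|)^P\min(1,P|1-\zeta|).$$
Moving $\mu_0$ to $\mu$ multiplies this by $|1-a/\mu|/|1-\zeta|$. If $P|1-\zeta|\ge1$, this factor is comparable with $1$. Otherwise it turns the minimum into $P|1-a/\mu|$, which is at most $C$, and is at least $c/R_l$ when $|a-\mu|\ge1/8$. Formula (4.2) now follows from (3.2). ∎

We have $|\alpha_k(a)-\alpha_k(0)|\le C|a|^{1/5}$, $\;\sum_{Z_0}|\mu|^{-1}=O(M^{-8})$, and
$$\alpha_k(0)-\alpha_0(0)=-M^2(4^{|k|}-1)\big((1+T)^\beta-4^{-T}\big)\le-\ell n_k^2 .$$
So the functions $p_k/p_0(0)$ satisfy Proposition 2(a). It remains to solve $Lu=0$, where
$$(Lu)(a,b)=\sum_jp_j(a)\,u(a+n_j,b).$$

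## 5. Inverses of $L$ for fixed $b$

Call $b$ *good* if $\operatorname{dist}(b,\mathbb Z[i])\ge1/8$. For fixed $b$ we regard $L$ as a matrix acting on sequences indexed by $a\in b+\mathbb Z$, and we often omit $b$ from the notation. The unit sequence at $a$ is $\mathbf 1_a$. For $a,a'$ on a horizontal line put
$$I_k(a,a')=\int_a^{a'}x_k,\qquad J_k(a,a')=\Big|\int_a^{a'}d_k\Big| .$$
Define the normalized entries
$$e_{k,j}(a)=|p_j(a)|\exp\big(I_k(a,a')-\psi_k(a')\big),\qquad a'=a+n_j .$$

**Lemma 6.** *For $j\in\{k,k+1\}$ we have $e_{k,j}(a)=\exp(o(m_k(a)))$ if $\operatorname{dist}(a,Z_j)\ge1/8$, and the upper bound holds for all $a$. There is $c_0>0$, depending only on $T$, such that for all $a$*
$$\sum_{j\ne k,k+1}e_{k,j}(a)\exp\Big(c_0\big(J_k(a,a')+m_k(a)+m_k(a')\big)\Big)\le1.\tag{5.1}$$

*Proof.* Let $Y=Y_k(a)$. Suppose first that $|n_j|\le Y^3$. By (4.2) and slow variation,
$$\log e_{k,j}(a)\le(\alpha_j+n_jx_k-\psi_k)(a)+o(m_k(a)),$$
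with equality when $\operatorname{dist}(a,Z_j)\ge1/8$. The main term vanishes for $j=k,k+1$. For $j>k+1$ it equals $-\sum_{k<i<j}N_i(x_i-x_k)$, and for $j<k$ it equals $-\sum_{j\le i<k}N_i(x_k-x_i)$. By Lemma 4(i), both sums are at most $-c(|n_j|+N_k)d_k(a)$. On the other hand,
$$J_k(a,a')+m_k(a)+m_k(a')\le C(|n_j|+N_k)d_k(a).$$

If $|n_j|>Y^3$, then $\alpha_j(a)=\alpha_j(0)\le-n_j^2/2$. Also $Y_k\le C|n_j|^{1/3}$ on $[a,a']$, so all other terms in the exponent are $O(|n_j|^{4/3})$ by (3.4). Summing over $j$ gives (5.1). ∎

Let $(L_ku)(a)=p_k(a)u(a+n_k)$. For good $b$ write $L=(1+S_k)L_k$. The entries of $S_k$ are
$$S_k(a,a'')=p_j(a)/p_k(a''),\qquad a''=a+n_j-n_k,\quad j\ne k.$$
For $i\in\{k-1,k\}$ they satisfy
$$|S_k(a,a'')|\,e^{I_i(a,a'')}=e_{i,j}(a)/e_{i,k}(a'').\tag{5.2}$$

**Lemma 7.** *For good $b$ the Neumann series for $(1+S_k)^{-1}$ converges absolutely, and its diagonal entries are $1+o(1)$. The matrix $G_k=L_k^{-1}(1+S_k)^{-1}$ satisfies $LG_k=G_kL=1$, and its entries are holomorphic in $b$. For both $i=k-1$ and $i=k$,*
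$$|(1+S_k)^{-1}(a,a')|\le2\exp\big(I_i(a',a)+\tfrac\varepsilon2J_i(a',a)\big),\tag{5.3}$$
$$|G_k(a,a')|\le\exp\big(I_i(a',a)-\psi_i(a)+\tfrac\varepsilon2J_i(a',a)+C\varepsilon m_i(a)\big).\tag{5.4}$$

*Proof.* On the line $b+\mathbb R$, let $Q$ be a primitive of $x_k-\frac\varepsilon2d_k$ if $i=k$, and of $x_{k-1}+\frac\varepsilon2d_{k-1}$ if $i=k-1$. Consider the row sum
$$\sum_{a''}|S_k(a,a'')|\,e^{Q(a'')-Q(a)}.$$
Exactly one term has $j\in\{i,i+1\}$. By (5.2), Lemma 6 and the choice of sign in $Q$, that term is at most $\exp(-\frac\varepsilon2m_i(a)+o(m_i(a)))$.

For the other terms use $J_i(a,a'')\le J_i(a,a+n_j)+Cm_i(a+n_j)$. By (5.1), their sum is at most $e^{-c_0M^2}$ when $\varepsilon$ is small.

Thus $S_k$ has norm $o(1)$ on $e^Q\ell^\infty$. This gives (5.3), the statement about the diagonal, the inverse identities and holomorphy. Lemma 6 applied to $p_k(a-n_k)$ then gives (5.4). ∎

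**The discs around Gaussian integers.** Let $\omega\in\mathbb Z[i]$ and $|b-\omega|\le1/4$. The only lower bounds used in Lemma 7 are those for $p_k$. Hence $G_k$ is holomorphic on this whole disc, with the same estimates, unless some $\mu\in Z_k$ has $\operatorname{Im}\mu=\operatorname{Im}\omega$. For each $\omega$ there is at most one such pair $(k,\mu)$.

Suppose there is one. The only troublesome index is then $a_0=b+\mu-\omega$. Replace $1/p_k(a_0)$ by $0$ in $S_k$ and in $L_k^{-1}$, and let $S_k'$ and $G_k'$ be the resulting matrices. They are holomorphic on the disc and satisfy (5.3) and (5.4).

If $y=(1+S_k')^{-1}\varphi$, then for good $b$ we have $(1+S_k)(y-y(a_0)\mathbf 1_{a_0})=\varphi-y(a_0)\mathbf 1_{a_0}$. Therefore
$$G_k\big(\varphi+\mathfrak c(\varphi)\mathbf 1_{a_0}\big)=G_k'\varphi,\qquad\text{where }\ \mathfrak c(\varphi)=-\big((1+S_k')^{-1}\varphi\big)(a_0).\tag{5.5}$$

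## 6. The two-term model

Fix $k$ and write $N=N_k$. To a zero $\mu\in Z_k\cup Z_{k+1}$ of level $l$ attach a *window* of length $N$:
$$\mathcal W_\mu=\begin{cases}s_k(R_l)-N/16+[-N,0),&\mu\in Z_k,\\ s_{k+1}(R_l)+N/16+[0,N),&\mu\in Z_{k+1}.\end{cases}$$
Note that $N\le X_l$. For $\omega\in\mathbb Z[i]$, at most one such $\mu$ satisfies $|\bar\omega+\mu|\le X_l^3$. Put $\mathcal W_k(\omega)=\mathcal W_\mu$ if there is one, and $\mathcal W_k(\omega)=[0,N)$ otherwise. By Lemma 4(ii) there is $K\ge1$, depending only on $T$, such that all windows lie in $[-KN+2,KN-2]$.

For $0\le r<N$ let $\Sigma_r$ be the part of $\Sigma$ where $a-b\equiv r\pmod N$. From now on the coefficients of $\Lambda_k(\nu)$ are evaluated at $b$.

**Lemma 8.** *There are a meromorphic function $\Theta_r$ on $\Sigma_r$ and a radial function $E_r\ge0$, convex in $\log|b|$ and zero for $|b|\le R_0$, such that:*

*(i) $p_{k+1}(a)\,\Theta_r(a+N,b)=-p_k(a+N)\,\Theta_r(a,b)$;*

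*(ii) $\log|\Theta_r(a,b)|=\Lambda_k(\nu)-E_r(b)+o(m_k(b))$ if $b$ is good and $|\nu|\le KN$;*

*(iii) if $n\equiv r\pmod N$ and $2\operatorname{Re}\omega+n\in\mathcal W_k(\omega)$, then $\Theta_r(b+n,b)$ is holomorphic for $|b-\omega|\le1/4$.*

*Proof.* For $\mu\in Z_k\cup Z_{k+1}$ let $\nu_\mu$ be the integer in $\mathcal W_\mu$ congruent to $2\operatorname{Re}\mu-r$ modulo $N$. Put
$$\mathsf A=\frac{a-\mu}N,\qquad\mathsf B=\frac{b+\bar\mu-\nu_\mu}N,\qquad\tau_\mu=\frac{\nu-\nu_\mu}N .$$
On $\Sigma_r$ we have $\mathsf A-\mathsf B\in\mathbb Z$ and $\mathsf A+\bar{\mathsf B}=\tau_\mu$. Define
$$\gamma_\mu=\frac{\Gamma(1+\mathsf A)}{\Gamma(1-\mathsf B)}\quad(\mu\in Z_k),\qquad\gamma_\mu=\frac{\Gamma(-\mathsf B)}{\Gamma(\mathsf A)}\quad(\mu\in Z_{k+1}).$$
Let $\kappa$ be the principal logarithm of $-\mu/N$. Using upper signs for $Z_k$ and lower signs for $Z_{k+1}$, put
$$\tilde\gamma_\mu(a,b)=\frac{\gamma_\mu(a,b)}{\gamma_\mu(0,0)}\,e^{\mp(\kappa a+\bar\kappa b)/N},\qquad
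\Theta_r=(-1)^{(a-b-r)/N}e^{V_k(0)+x_k(0)(a+b)}\prod_\mu\tilde\gamma_\mu .$$

We have $\Gamma'(z)/\Gamma(z)=\log z+O(1/|\operatorname{Im}z|)$ for $|\operatorname{Im}z|\ge1$. So on a fixed compact set, $\log\tilde\gamma_\mu=O(X_l^{-8})$ for zeros of large level $l$, and the product converges. Replacing $a$ by $a+N$ multiplies $\tilde\gamma_\mu$ by $1-(a+N)/\mu$ in the first case and by $(1-a/\mu)^{-1}$ in the second. This proves (i).

For (iii), a singularity of $\gamma_\mu$ can occur only at $b=\omega$, with $\mathsf A,\mathsf B,\tau_\mu\in\mathbb Z$. There the arguments of the two gamma functions differ by $\tau_\mu$. If $|\bar\omega+\mu|\le X_l^3$, then $\nu$ and $\nu_\mu$ lie in the same window, so $\tau_\mu=0$. Otherwise $|\mathsf A|\ge X_l^2-K$, while $|\tau_\mu|\le2K$. In either case numerator and denominator are both regular or both have a simple pole. This proves (iii).

For (ii), note that $|\tau_\mu|\le2K$. For large $|\mathsf A|$,
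$$\log|\gamma_\mu|=\pm\tau_\mu\log|\mathsf A|+O(1/|\mathsf A|).$$
For $\operatorname{Re}\mathsf A\ge0$ this is Stirling's formula. For $\operatorname{Re}\mathsf A<0$ it follows by reflection, since $|\sin\pi\mathsf A|=|\sin\pi\mathsf B|$ on $\Sigma_r$. For bounded $|\mathsf A|$ and good $b$ it holds with error $O(\log N)$, because $\mathsf A$ and $\mathsf B$ are at distance at least $1/(8N)$ from $\mathbb Z$. At $(0,0)$ it holds with error $O(N/|\operatorname{Im}\mu|)$.

All but at most one of the zeros satisfy $|\mathsf A|\ge X_l^3/4$, and there are $O(X_l^2)$ zeros of level $l$. Hence the errors add up to $O(\log N)$, and
$$\log|\Theta_r|=V_k(0)+\nu x_k(0)+\sum_\mu\pm\tau_\mu\log|1-a/\mu|+O(\log N).$$

By (4.1), $\nu_\mu$ is constant on each polygon. Let $\nu_l$ be the mean of its four values on the polygons of level $l$ in $Z_k$, and let $\nu_l'$ be the corresponding mean for $Z_{k+1}$. (For empty polygons these values are still defined by (4.1).) Lemma 5, (3.2) and slow variation give
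$$\log|\Theta_r|=\nu x_k(b)+\tilde V(b)+o(m_k(b)),$$
where $\tilde V$ has the form (3.2) with
$$\tilde V(0)=V_k(0),\qquad D_l\tilde V=\frac{\nu_l'\rho_{k+1,l}-\nu_l\rho_{k,l}}N .$$

The modulus in (4.1) is $N$ or $2N$. So the four values are either four residues modulo $N$ spaced by $N/4$, or two residues spaced by $N/2$ and taken twice each. In both cases their mean is within $N/4$ of the midpoint of the window. Therefore
$$\nu_l\ge s_k(R_l)-\tfrac{13}{16}N,\qquad\nu'_l\le s_{k+1}(R_l)+\tfrac{13}{16}N.$$
Since $13/16<7/8$, Lemma 4(iii) gives $D_l\tilde V\le D_lV_k$. Take $E_r=V_k-\tilde V$. ∎

## 7. Construction of the solution

On $\Sigma$ define
$$\Omega_k(a,b)=V_k(b)+I_k(-\bar b,a)-\varepsilon J_k(-\bar b,a)-\varepsilon m_k(b).$$

**Lemma 9.** *There is an absolute constant $B\ge1$ with the following property. Suppose $|\varphi|\le\exp(\Omega_k+C\varepsilon m_k(b))$ and $j\in\{k,k+1\}$. Wherever $G_j$ satisfies (5.4),*
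$$\sum_{a'}|G_j(a,a')\varphi(a')|\le\exp\big(B\nu^2-W_k(b)/2\big).$$
*At $\nu=0$ the sum is at most $\exp(-W_k(b)+C\varepsilon m_k(b))$. The same bounds hold for $G_j'$.*

*Proof.* Apply (5.4) with $i=k$ and the triangle inequality for $J_k$. Since $\varepsilon d_k\ge\varepsilon M\geq1$, the sum is at most
$$\exp\Big(V_k(b)-\psi_k(a)+I_k(-\bar b,a)+\varepsilon J_k(-\bar b,a)+C\varepsilon\big(m_k(a)+m_k(b)\big)\Big).$$

Suppose $|\nu|\le Y_k(b)^3$. By slow variation and Lemma 4(i), the exponent is at most $-W_k+C_*d_k|\nu|+C\varepsilon m_k$, evaluated at $b$, with $C_*$ *absolute*. We have $m_k\le d_k^2\le W_k/A_0$. So for small $\varepsilon$ the exponent is at most $-W_k/2+C_*^2\nu^2/A_0$.

Suppose $|\nu|>Y_k(b)^3$. By (3.4), both the exponent and $W_k(b)$ are $O(|\nu|^{4/3})=o(\nu^2)$. So $B=1+C_*^2/A_0$ works. ∎

This is the constant $B$ of Proposition 2. Since $W_k\ge cY_k$, summing the bounds of Lemma 9 over $k$ gives a majorant
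$$C\exp(B\nu^2-c|b|^{1/10}).\tag{7.1}$$
At the point $P_0=(i/2,i/2)$ we have $\nu=0$. Also $W_k(0)=4^kW_0(0)$ for $k\ge0$, and $W_0(0)\asymp M^2$. So at $P_0$ the sum over $k$ is at most
$$\exp(-W_0(0)+C\varepsilon M^2).\tag{7.2}$$

Let $\mathcal F$ be the space of families $F=(F_k)_{k\in\mathbb Z}$ of Borel functions on $\Sigma$ that vanish unless $b$ is good and satisfy
$$\|F\|=\sup_{k,a,b}|F_k|e^{-\Omega_k}<\infty.$$
Put $\mathcal UF=\sum_k(G_k-G_{k+1})F_k$ for good $b$, and $\mathcal UF=0$ elsewhere. Below, $\bar\partial$ means $\partial/\partial\bar b$ on each line of $\Sigma$, in the sense of distributions.

**Lemma 10.** *Let $\|F\|\le1$. There are $F'\in\mathcal F$ with $\|F'\|\le1/2$ and a continuous function $u$ on $\Sigma$ such that*
$$Lu=0,\qquad\bar\partial u=\mathcal UF+\mathcal UF'.$$
*The function $|u|$ is bounded by (7.1), and $|u(P_0)|$ is bounded by (7.2).*

*Proof.* We use repeatedly that $(G_k-G_{k+1})L=0$. In each use the double series involved converges absolutely, by Lemmas 7 and 9.

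**Step 1: data far from the windows.** Split $F_k=F_k^++F_k^0+F_k^-$ according as $\nu>KN_k$, $|\nu|\le KN_k$ or $\nu<-KN_k$. Put
$$F_k^{(1)}=-S_kF_k^+-S_{k+1}F_k^-=F_k^++F_k^--L\big(L_k^{-1}F_k^++L_{k+1}^{-1}F_k^-\big).$$
Then $\mathcal UF=\mathcal UF^0+\mathcal UF^{(1)}$.

Estimate $F^{(1)}$ by (5.2), normalized with index $k$. The terms with $j\in\{k,k+1\}$ move the data a distance $N_k$ towards $-\bar b$. Relative to $e^{\Omega_k}$ they therefore gain a factor $\exp(-\varepsilon m_k(a)+o(m_k(a)))$. The other terms lose at most $\exp(\varepsilon J_k(a,a''))$, and they are summed by (5.1) as in Lemma 7. Hence $\|F^{(1)}\|=o(1)$.

**Step 2: a scalar $\bar\partial$-equation.** Fix $k$, write $N=N_k$, and put
$$g_r(b)=\sum_{a\in b+r+N\mathbb Z}F_k^0(a,b)/\Theta_r(a,b).$$
There are $O(1)$ nonzero terms. By Lemma 8(ii),
$$|g_r|\le e^{E_r-\varepsilon m_k/2}\le e^{E_r}(1+|b|)^{-4}.$$
Let $n(b')\ge0$ be the integer part of the right derivative of $E_r$ with respect to $\log|b'|$. Convexity gives $|b/b'|^{n(b')}e^{E_r(b')}\le(1+|b'|)e^{E_r(b)}$. Consequently
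$$v_r(b)=\frac1\pi\int\Big(\frac b{b'}\Big)^{n(b')}\frac{g_r(b')}{b-b'}\,dA(b')$$
is continuous, satisfies $\bar\partial v_r=g_r$, and obeys $|v_r|\le Ce^{E_r}$.

Choose a smooth $\theta\ge0$, supported in $|b|<1$ and equal to $1$ on $|b|\le1/4$, whose translates by $\mathbb Z[i]$ sum to $1$. Put
$$\theta_k(b+n,b)=\sum_{\omega\,:\ 2\operatorname{Re}\omega+n\in\mathcal W_k(\omega)}\theta(b-\omega),\qquad\varphi_k=\theta_k\Theta_rv_r\ \text{ on }\Sigma_r .$$
The function $\theta_k$ is supported in $|\nu|\le KN$, and its sum over each class $a\in b+r+N\mathbb Z$ is $1$.

By Lemma 8(iii), $\varphi_k$ is continuous, and it is holomorphic over every disc $|b-\omega|<1/8$. Lemma 8(ii), together with the maximum principle on those discs, gives
$$|\varphi_k|+|\bar\partial\varphi_k|\le\exp\big(\Lambda_k(\nu)+o(m_k(b))\big).\tag{7.3}$$

For good $b$ write $\bar\partial\varphi_k-F_k^0=\Theta_r\,y$ on $\Sigma_r$. The sum of $y$ over the class is $\bar\partial v_r-g_r=0$. Hence $y^*(a)=\sum_{i\ge0}y(a-iN)$ is supported in $|\nu|\le KN$. Define
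$$\eta(a+n_{k+1})=\Theta_r(a)\,y^*(a)/p_{k+1}(a).$$
Lemma 8(i) gives $(L_k+L_{k+1})\eta=\Theta_ry$. Therefore
$$\bar\partial\varphi_k=F_k^0+L\eta+F_k^{(2)},\qquad F_k^{(2)}=-\sum_{j\ne k,k+1}L_j\eta .$$

The sequence $\eta(a')$ is supported in $|a'+\bar b|\le CN$. By Lemma 6 it is bounded there by
$$\exp\big(V_k(b)+I_k(-\bar b,a')-\psi_k(a')+o(m_k(b))\big).$$
Consequently, with $a'=a+n_j$,
$$|F_k^{(2)}(a)|\,e^{-\Omega_k(a,b)}\le\sum_{j\ne k,k+1}e_{k,j}(a)\exp\big(\varepsilon J_k(a,a')+C\varepsilon m_k(a')\big).$$
For small $\varepsilon$, (5.1) gives $\|F^{(2)}\|\le e^{-c_0M^2}$.

**Step 3: cancelling the poles.** Let $\mu\in Z_k$ have level $l$, and let $\omega\in\mathbb Z[i]$ satisfy $\operatorname{Im}\omega=\operatorname{Im}\mu$. For $|b-\omega|\le1/4$ put $a_0=b+\mu-\omega$ and $\mathfrak c=\mathfrak c(\varphi_k-\varphi_{k-1})$, as in (5.5). Write
$$\Phi_i=V_i(b)+I_i(-\bar b,a_0)\quad(i=k-1,k),\qquad J=J_k(-\bar b,a_0),\qquad m=m_k(b).$$
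We claim that
$$|\mathfrak c|+|\bar\partial\mathfrak c|\le\exp\big(\max(\Phi_{k-1},\Phi_k)-c(J+m)\big).\tag{7.4}$$

The matrix in (5.5) is holomorphic, so $\bar\partial\mathfrak c=\mathfrak c(\bar\partial\varphi_k-\bar\partial\varphi_{k-1})$. Only $O(N_k)=e^{o(m)}$ indices $a'$ contribute. Consider the contribution of $\varphi_{i'}$ or $\bar\partial\varphi_{i'}$ at $a'$, where $i'\in\{k-1,k\}$, and put $\nu'=a'+\bar b$. By (5.3) and (7.3), this contribution is at most
$$\exp\big(\Phi_i+\Lambda_{i'}(\nu')-\Lambda_i(\nu')+C\varepsilon(J+m)\big),\tag{7.5}$$
and we are free to choose $i\in\{k-1,k\}$. Let $K_1$ be a large constant. There are two cases.

* Suppose $|a_0+\bar b|>K_1N_k$. Then $J\ge K_1m/2$. By (3.1) and Lemma 4, $|\Lambda_k(\nu')-\Lambda_{k-1}(\nu')|\le Cm$ and $|\Phi_k-\Phi_{k-1}|\ge cJ-Cm$. Choose the $i$ with the smaller $\Phi_i$. Then (7.4) follows once $K_1$ is fixed large enough, depending only on $T$, and $\varepsilon$ is small.

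* Suppose $|a_0+\bar b|\le K_1N_k$. Then $J\le2K_1m$ and $|\bar\omega+\mu|\le X_l^3$. So the window $\mathcal W_k(\omega)$ lies to the left of $s_k(R_l)-N_k/16$, and $\mathcal W_{k-1}(\omega)$ lies to the right of $s_k(R_l)+N_{k-1}/16$. Choose $i\ne i'$. Since $|b|=R_l+O((l+1)X_l^4)$, slow variation and (3.1) give $\Lambda_{i'}(\nu')-\Lambda_i(\nu')\le-cm$. Again (7.4) follows for small $\varepsilon$.

Fix a smooth cutoff $\chi$, supported in $|b|<1/4$ and equal to $1$ near $|b|\le1/8$. If $\Phi_k\ge\Phi_{k-1}$ at $b=\omega$, add $\chi(b-\omega)\,\mathfrak c\,\mathbf 1_{a_0}$ to $\varphi_k$. Otherwise subtract it from $\varphi_{k-1}$. Do this for all pairs $(\mu,\omega)$, and call the result $(\tilde\varphi_k)$. At most one correction is made over each disc.

Across the disc, $\Phi_i$ varies by $O(d_k(b)+d_k(a_0))=o(J+m)$. So by (7.4), for small $\varepsilon$, each correction and its $\bar\partial$-derivative are bounded by $e^{-cM^2}e^{\Omega_i}$, where $i$ is the index that was corrected. The corrections are holomorphic over $|b-\omega|<1/8$. Thus $F^{(3)}=\bar\partial(\tilde\varphi-\varphi)$ belongs to $\mathcal F$, and $\|F^{(3)}\|\le e^{-cM^2}$.

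**Step 4: conclusion.** For good $b$ put
$$u=\sum_k(G_k-G_{k+1})\tilde\varphi_k=\sum_kG_k(\tilde\varphi_k-\tilde\varphi_{k-1}).$$
Near a disc $|b-\omega|\le1/8$, at most one $G_k$ is singular. By (5.5), its term in the second sum equals $G_k'(\varphi_k-\varphi_{k-1})$. Hence $u$ extends continuously to $\Sigma$ and is holomorphic over the interiors of these discs.

Lemma 9 applies to the $\varphi_k$ and $\tilde\varphi_k$, to their derivatives, and to the matrices $G_k'$. It gives the bounds (7.1) and (7.2) and justifies termwise differentiation. Since $\ell>B$, it also allows us to apply $L$ termwise, and this gives $Lu=0$. Finally,
$$\bar\partial u=\mathcal U\big(F^0+F^{(2)}+F^{(3)}\big)=\mathcal UF+\mathcal UF',\qquad F'=F^{(2)}+F^{(3)}-F^{(1)},$$
and $\|F'\|=o(1)$. ∎

*Proof of Proposition 2.* Part (a) was proved in Section 4. It remains to construct $u$.

First we produce an approximate solution. Run Steps 2–4 with $F=0$, taking $v_0\equiv1$ for $k=0$ and all other $v_r$ equal to zero. This is allowed because $E_0\ge0$. We obtain $u^{[0]}$, bounded by (7.1), and $F^{[0]}\in\mathcal F$ with
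$$Lu^{[0]}=0,\qquad\bar\partial u^{[0]}=\mathcal UF^{[0]},\qquad\|F^{[0]}\|\le e^{-c_1M^2}.$$
The constant $c_1>0$ is *independent of $\varepsilon$*, because Step 1 is absent.

At $b=i/2$ no correction from Step 3 is present, and the relevant windows are $[0,N_0)$. So, with $a=i/2$,
$$u^{[0]}(P_0)=\big(G_0(a,a)-G_1(a,a)\big)\,\Theta_0(P_0).$$
Since $n_0=0$, Lemmas 6 and 7 give
$$|G_0(a,a)|=\exp(-\psi_0(0)+o(M^2)),\qquad|G_1(a,a)|\le\exp(-\psi_1(0)+C\varepsilon M^2).$$
The second entry is negligible for small $\varepsilon$, because $\psi_1-\psi_0=n_1\Delta_1\ge cM^2$. By Lemma 8(ii), $|\Theta_0(P_0)|=\exp(V_0(0)+o(M^2))$. Therefore
$$|u^{[0]}(P_0)|=\exp(-W_0(0)+o(M^2)).\tag{7.6}$$

Now apply Lemma 10 repeatedly, after scaling. This gives functions $u^{[j]}$ and data $F^{[j]}$, for $j\ge1$, with
$$Lu^{[j]}=0,\qquad\bar\partial u^{[j]}=-\mathcal UF^{[j-1]}+\mathcal UF^{[j]},\qquad\|F^{[j]}\|\le2^{-j}e^{-c_1M^2}.$$
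The series $u=\sum_{j\ge0}u^{[j]}$ converges locally uniformly, with a majorant of the form (7.1). Its sum satisfies $Lu=0$ and $\bar\partial u=0$. So $u$ is holomorphic and satisfies (b) and (c).

By (7.2),
$$|u(P_0)-u^{[0]}(P_0)|\le2\exp\big(-W_0(0)-c_1M^2+C\varepsilon M^2\big).$$
Choose $\varepsilon$ so small that $C\varepsilon<c_1/2$, in addition to the finitely many earlier requirements, and then take $M$ large. Comparison with (7.6) shows that $u(P_0)\ne0$. This proves Proposition 2, and with it Theorem 1. ∎
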